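\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\hh}{\widetilde{h}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bint}{\int_{\partial M}}

\title{A short BV-BFV analysis of Polyakov and Nambu--Goto strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Martinoli and Schiavina that
Polyakov theory, in the Batalin--Vilkovisky formalism, extends to a
Batalin--Fradkin--Vilkovisky theory on a non-null boundary. When the
worldsheet metric is described by the slopes of its null directions, the
boundary one-form appears directly in Darboux form. The boundary action is
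then determined by one variation and a degree count. The argument holds for
every target, and it restores a cubic ghost term that is missing from the
original statement. The obstruction for Nambu--Goto theory is recovered from
a single component of its boundary two-form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A relativistic particle can be described by the length of its worldline, or
by a quadratic action that involves a worldline metric. In the second
description it pays to multiply the reparametrisation ghost by the lapse,
because the lapse then transforms into the derivative of the new ghost.
Passing from worldlines to worldsheets, the two descriptions become
Nambu--Goto and Polyakov theory, and the latter admits a similar change of
variables. We use it here to study worldsheets with boundary.

When a Batalin--Vilkovisky (BV) action is varied on a manifold with boundary,
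integration by parts leaves a one-form in the boundary values of the fields.
One would like to divide by the kernel of its differential and obtain a
Batalin--Fradkin--Vilkovisky (BFV) theory compatible with the bulk
\cite{CMR}. Theories that admit such boundary data are called
\emph{$1$-extendable}. The main theorem of Martinoli and Schiavina \cite{MS}
states that Polyakov theory with non-null boundary is $1$-extendable, and
describes its BFV data. They contrast this with Nambu--Goto theory, which is
not.

Their proof for Polyakov theory consists of three long computations. The
first solves seven coupled equations for the kernel, subject to a determinant
condition on the metric and a trace condition on its antifield. The second
integrates three families of flows along the kernel to produce a chart on the
quotient. The third writes the failure of the master equation as a
divergence, and expresses the resulting boundary term in that chart.

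None of these computations is needed. In suitable variables the only fields
differentiated in the normal direction are the string map and two ghosts. The
boundary one-form is then a sum of three terms $p\,\delta q$ with independent
$p$'s and $q$'s, and the reduction consists in forgetting the other
variables. To identify the boundary action we compare two one-forms with four
components each. Three components agree on inspection. The fourth, which is
the only one to involve derivatives of the target metric, agrees for reasons
of degree.

\subsection*{Literature overview}
The closest work is \cite{MS}, which contains the only earlier proof known to
us. Our tools are classical. The change of variables is a form of the
Beltrami parametrisation, with the ghosts of \cite{BB,Becchi}. Its lift to
antifields was used by Brandt, Troost and Van Proeyen
\cite[Section 3]{BTVP} to compute local BRST cohomology. We measure slopes
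with respect to the boundary instead of a reference light cone. They are then
the combinations ``shift $\pm$ lapse'' of the Hamiltonian formalism, whose
ghosts were related to the covariant ones in \cite[Section 4]{FIKM}, and they
are defined exactly when the boundary is non-null.

The degree count combines the invariance of the boundary two-form, observed by
Cattaneo, Mnev and Reshetikhin \cite[Section 3.1]{CMR}, with Roytenberg's use
of the Euler vector field \cite[Lemma 2.2]{Roy}. The boundary action that
results is the usual classical BRST charge of the string \cite{KO,Hwang}. Our
contribution is to assemble these ideas into a proof, and we rederive what we
need from them.

\subsection*{Summary of results}
Theorem \ref{thm:P} shows that Polyakov theory is $1$-extendable for every
target, with spacelike and timelike boundary components treated together. In
terms of the string map $X$, its momentum $J$, and two pairs of ghosts and
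ghost momenta $(c_\pm,b_\pm)$, the boundary data are
\begin{equation}\label{e:chiral}
\begin{aligned}
\alpha^\partial&=\bint \Big(J\cdot\delta X+\sum_\pm b_\pm\,\delta c_\pm\Big),\\
S^\partial&=\bint\sum_\pm\big(-c_\pm T_\pm+b_\pm c_\pm\partial_t c_\pm\big),
\qquad T_\pm=\pm\tfrac14(J\pm\partial_tX)^2,
\end{aligned}
\end{equation}
where $\partial_t$ is the derivative along the boundary. This action has a
cubic ghost term that is absent from the arXiv version of \cite{MS}. The
correction is forced, since the formula printed there violates the master
equation (Appendix \ref{A:ghost}). Theorem \ref{thm:NG} is the companion
statement that Nambu--Goto theory is not $1$-extendable.

\section{Background}

Let $M$ be a compact\footnote{Compactness only serves to make the integrals
converge. All computations below are local.} surface with non-empty boundary,
and let $(N,G)$ be a Lorentzian manifold of any dimension. On a collar of
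$\partial M$ we fix a periodic coordinate $x^t$ along each boundary circle
and a coordinate $x^n$ that increases outwards. Indices $i,j$ range over
$\{n,t\}$, and we write $\dot f=\partial_nf$ and $f'=\partial_tf$. Target
indices are suppressed: $u\cdot w$ and $u^2=u\cdot u$ denote contractions,
formed with $G$ where necessary.

\subsection{The BV and BFV formalisms}
A form on a space of fields has a form degree $p$ and a ghost number $g$.
Exchanging two forms produces the sign $(-1)^{p_1p_2+g_1g_2}$. Thus the
differential $\delta$ acts on functions as an ordinary variation, and
$L_V=\iota_V\delta+\delta\iota_V$ for every vector field $V$. Symplectic forms
are weakly nondegenerate at each point, and a submersion is a map that is a
projection in suitable local charts.

\begin{definition}[\cite{CMR,MS}]\label{def:ext}
A \emph{relaxed BV theory} $(\cF,\Omega,S,Q)$ consists of a graded manifold
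with a symplectic form, a function and a vector field, of ghost numbers $-1$,
$0$ and $1$, such that $Q^2=0$. An \emph{exact BFV theory}
$(\cF^\partial,\Omega^\partial=\delta\alpha^\partial,S^\partial,Q^\partial)$
consists of the same kind of data, with ghost numbers $0$, $1$ and $1$, such
that $(Q^\partial)^2=0$ and
$\iota_{Q^\partial}\Omega^\partial=\delta S^\partial$. A relaxed BV theory is
\emph{$1$-extendable} if there are an exact BFV theory and a surjective
submersion $\pi\colon\cF\to\cF^\partial$ with
\[
Q\,\pi^*=\pi^*Q^\partial,\qquad
\iota_Q\Omega=\delta S+\pi^*\alpha^\partial .
\]
\end{definition}

The bulk theories come from the standard construction of \cite{BV}. Suppose
that a Lie algebra acts locally on the classical fields and preserves a
Lagrangian $\cL^{\mathrm{cl}}$ up to a divergence. Let $\phi$ run over the
fields and ghosts, let $|\phi|$ be the ghost number, and let $Q\phi$ be the
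Chevalley--Eilenberg differential. Adjoin antifields $\phi^\dagger$ of ghost
number $-1-|\phi|$, and put
\begin{equation}\label{e:BV}
\vartheta=\sum_\phi(-1)^{|\phi|}\phi^\dagger\delta\phi,\qquad
\cL=\cL^{\mathrm{cl}}-\iota_Q\vartheta
   =\cL^{\mathrm{cl}}+\sum_\phi\phi^\dagger Q\phi .
\end{equation}
Set $\Omega=\int_M\delta\vartheta$ and $S=\int_M\cL$, and extend $Q$ to the
antifields by requiring $\iota_Q\Omega=\delta S$ up to boundary terms. Then
$Q^2=0$, so this is a relaxed BV theory. This is the only result that we
quote.

Our Lagrangians contain only first derivatives, so that
\[
\delta\cL=\sum_\phi\Big(\delta\phi^\dagger\,Q\phi+\mathsf{E}_\phi\,\delta\phi
+\partial_i(p^i_\phi\,\delta\phi)\Big),
\]
where $\mathsf E_\phi$ is the Euler--Lagrange expression and $p^i_\phi$ is
the coefficient of $\partial_i\delta\phi$. Comparing with
$\iota_Q\delta\vartheta=\sum_\phi\big(\delta\phi^\dagger Q\phi
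+(-1)^{|\phi|}Q\phi^\dagger\,\delta\phi\big)$, we get
\begin{equation}\label{e:rules}
Q\phi^\dagger=(-1)^{|\phi|}\mathsf E_\phi,\qquad
\check\alpha:=\iota_Q\Omega-\delta S=-\bint\sum_\phi p^n_\phi\,\delta\phi .
\end{equation}
Both $\cL$ and $\Omega$ are built from $\vartheta$. Hence \eqref{e:BV} and
\eqref{e:rules} remain valid after any invertible pointwise change of the
variables $\phi$, provided that the new antifields are defined by keeping
$\vartheta$ fixed. No integration by parts is involved in such a change.

The form $\check\alpha$ is defined on the space $\check\cF$ of
\emph{pre-boundary fields}. In our examples these are the boundary values of
the fields, ghosts and antifields, and of the normal derivative $\dot X$ of
the string map.\footnote{Including more normal derivatives only adds
variables on which $\check\alpha$ does not depend.} The restriction
$\cF\to\check\cF$ is a submersion: in exponential charts it is linear, and
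extension with a cutoff is a continuous right inverse. Its image is a union
of connected components, because a homotopy of boundary values can be
performed in the collar. As is implicit in \cite{MS}, we keep only these
components. In particular, $C^\infty(\partial M,N)$ will denote the maps that
extend to $M$.

\subsection{The two string models}
In both models the ghost is a vector field $\zeta\in\mathfrak X[1](M)$.
Writing $\zeta(f)=\zeta^i\partial_if$, we have $QX=\zeta(X)$ and
$Q\zeta^i=\zeta(\zeta^i)$.

Let $\mathcal{DPR}(M,\partial M)$ be the space of densitised metrics
$\hh=|\det h|^{-1/2}h$, where $h$ is Lorentzian and $h_{tt}\neq0$ on
$\partial M$. We assume that it is not empty. Since $\det\hh=-1$, the
antifield $\hh^{\dagger ij}$ is taken to be symmetric and traceless.

\begin{definition}\label{def:P}
\emph{Non-null BV Polyakov theory} is given by \eqref{e:BV} on
\[
\cF_P=T^*[-1]\big(\mathcal{DPR}(M,\partial M)\times C^\infty(M,N)
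\times\mathfrak X[1](M)\big),
\]
with $\cL^{\mathrm{cl}}=\frac12\hh^{ij}\partial_iX\cdot\partial_jX$, and with
$Q\hh=L_\zeta\hh$ the Lie derivative of a tensor density.
\end{definition}

The factor $\frac12$ is a normalisation, which is compared with that of
\cite{MS} in Appendix \ref{A:chart}.

\begin{definition}
\emph{BV Nambu--Goto theory} is given by \eqref{e:BV} on
$\cF_{NG}=T^*[-1](F_{NG}\times\mathfrak X[1](M))$, with
$\cL^{\mathrm{cl}}=|\det X^*G|^{1/2}$. Here $F_{NG}\subset C^\infty(M,N)$ is
any non-empty open set of maps for which $X^*G$ is nondegenerate, so that the
Lagrangian is smooth.
\end{definition}

\section{Polyakov Theory --- BV-BFV Analysis}

We first rewrite the symmetries in variables adapted to the boundary. We then
state the main theorem and prove it.

\subsection{Symmetries in Beltrami variables}
Wherever $\hh_{tt}\neq0$, and hence near $\partial M$, there are unique
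functions $\beta$ and $\lambda\neq0$ such that
\begin{equation}\label{e:lapse}
\hh=\lambda^{-1}(dx^t+\beta\,dx^n)^2-\lambda\,(dx^n)^2 .
\end{equation}
The sign of $\lambda$ is the causal type of the boundary. Define
\begin{equation}\label{e:variables}
\sigma^n=\lambda\zeta^n,\qquad \sigma^t=\zeta^t+\beta\zeta^n,\qquad
\mu_\pm=\beta\pm\lambda,\qquad c_\pm=\sigma^t\pm\sigma^n .
\end{equation}
The vectors $v_\pm=\partial_n-\mu_\pm\partial_t$ are null, and
$\zeta=\zeta^nv_\pm+c_\pm\partial_t$. Thus $c_\pm\partial_t$ are the
projections of $\zeta$ to the boundary along the two null directions. We omit
the label $\pm$ from formulas that hold for each sign.

\begin{lemma}[cf.\ \cite{BB,Becchi}]\label{lem:Q}
We have $Q\mu=\dot c-\mu c'+c\mu'$ and $Qc=cc'$.
\end{lemma}

\begin{proof}
The derivation $Q-L_\zeta$ annihilates $\hh$. Applying it to $\hh(v,v)=0$
shows that $w=Qv-[\zeta,v]$ is orthogonal to $v$. In two dimensions this
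makes $w$ a multiple of the null vector $v$, that is, $w^t+\mu w^n=0$. Now
$w^n=v(\zeta^n)$ and $w^t=-Q\mu+\zeta(\mu)+v(\zeta^t)$. Since
$c=\zeta^t+\mu\zeta^n$, we obtain
\[
Q\mu-\zeta(\mu)=v(\zeta^t)+\mu\,v(\zeta^n)=v(c)-\zeta^nv(\mu).
\]
With $\zeta-\zeta^nv=c\,\partial_t$ this is the first formula. Using it
together with $(\zeta^n)^2=0$,
\[
Qc=\zeta(c)+\big(Q\mu-\zeta(\mu)\big)\zeta^n=\zeta(c)-\zeta^nv(c)=cc'.
\qedhere
\]
\end{proof}

The change $(\hh,\zeta)\mapsto(\mu_\pm,c_\pm)$ is pointwise and invertible.
We call the new antifields $-b_\pm$ and $c^\dagger_\pm$, so that
\begin{equation}\label{e:lift}
\hh^{\dagger ij}\delta\hh_{ij}-\zeta^\dagger_i\delta\zeta^i
=-\sum_\pm\big(b\,\delta\mu+c^\dagger\delta c\big).
\end{equation}
Finally, put
\begin{equation}\label{e:momenta}
\begin{gathered}
P=\lambda^{-1}(\dot X-\beta X'),\qquad J=P-X^\dagger\zeta^n,\\
\sigma^\dagger_t=b_++b_-,\qquad \sigma^\dagger_n=b_+-b_-,
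\end{gathered}
\end{equation}
where $J$ is regarded as a covector on $N$.

\begin{theorem}\label{thm:P}
Non-null BV Polyakov theory is $1$-extendable. The space of boundary fields
is
\[
\cF^\partial_P=T^*\big(C^\infty(\partial M,N)\times\mathfrak X[1](\partial M)
\times C^\infty[1](\partial M)\big),
\]
with base coordinates $(X,\sigma^t\partial_t,\sigma^n)$ and fibre coordinates
$(J,\sigma^\dagger_t,\sigma^\dagger_n)$. The map $\pi$ takes the boundary
values of these quantities, as defined in \eqref{e:variables} and
\eqref{e:momenta}, and
\begin{align}
\alpha^\partial&=\bint\Big(J\cdot\delta X+\sigma^\dagger_n\,\delta\sigma^n
+\sigma^\dagger_t\,\delta\sigma^t\Big),\label{e:alpha}\\
S^\partial&=\bint\Big(-\sigma^tJ\cdot\partial_tX
-\tfrac12\sigma^n\big(J^2+(\partial_tX)^2\big)\notag\\
&\qquad\qquad
+\sigma^\dagger_n(\sigma^t\partial_t\sigma^n+\sigma^n\partial_t\sigma^t)
+\sigma^\dagger_t(\sigma^t\partial_t\sigma^t+\sigma^n\partial_t\sigma^n)\Big).
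\label{e:action}
\end{align}
Moreover, the kernel of $\delta\check\alpha$ is a subbundle of
$T\check\cF_P$. For any fixed causal types of the boundary circles, the
reduction of $\check\cF_P$ by this kernel is $\cF^\partial_P$.
\end{theorem}

\begin{remark}
Substituting $c_\pm=\sigma^t\pm\sigma^n$ and
$b_\pm=\frac12(\sigma^\dagger_t\pm\sigma^\dagger_n)$ turns \eqref{e:chiral}
into \eqref{e:alpha} and \eqref{e:action}, because
\begin{equation}\label{e:T}
T_++T_-=J\cdot X',\qquad T_+-T_-=\tfrac12(J^2+X'^2).
\end{equation}
We work with \eqref{e:chiral}. The expression of $\pi$ in the original
fields is not needed for the proof, and is given in Appendix \ref{A:chart}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:P}}
The first part of the proof constructs the boundary symplectic manifold. The
second identifies the action and the cohomological vector field on it.

\begin{proof}[Proof. Part 1]
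By \eqref{e:lapse} and \eqref{e:variables} we have
$\cL^{\mathrm{cl}}=\frac\lambda2(X'^2-P^2)$ and $QX=\sigma^tX'+\sigma^nP$.
With Lemma \ref{lem:Q}, the Lagrangian near the boundary is therefore
\begin{equation}\label{e:L}
\begin{aligned}
\cL={}&\tfrac\lambda2(X'^2-P^2)+X^\dagger\cdot(\sigma^tX'+\sigma^nP)\\
&+\sum_\pm\big(-b\,(\dot c-\mu c'+c\mu')+c^\dagger cc'\big).
\end{aligned}
\end{equation}
Normal derivatives occur only through $P$ and $\dot c_\pm$, and
$\partial\cL/\partial P=-\lambda J$. Hence $p^n_X=-J$, $p^n_c=-b$ and
$p^n_\mu=0$, and \eqref{e:rules} gives
\begin{equation}\label{e:compat}
\iota_Q\Omega-\delta S=\check\alpha
=\bint\Big(J\cdot\delta X+\sum_\pm b\,\delta c\Big)=\pi^*\alpha^\partial .
\end{equation}

On $\check\cF_P$ we may use $J$ as a coordinate in place of $\dot X$, since
$\dot X=\beta X'+\lambda J+X^\dagger\sigma^n$ and $\lambda\neq0$. So $\pi$ is
the restriction to $\check\cF_P$ followed by the projection
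\[
(X,J,c_\pm,b_\pm;\ \beta,\lambda,X^\dagger,c^\dagger_\pm)
\longmapsto(X,J,c_\pm,b_\pm),
\]
and it is a surjective submersion. By \eqref{e:compat}, $\delta\check\alpha$
is the pullback of the canonical symplectic form
$\Omega^\partial=\delta\alpha^\partial$ under this projection. Its kernel is
thus the tangent bundle of the fibres. The fibres are connected once the sign
of $\lambda$ is fixed on each circle, so the reduction is $\cF^\partial_P$.
\end{proof}

\begin{proof}[Proof. Part 2]
We first compute $Qb$, by varying $\beta$ and $\lambda$ in \eqref{e:L} with
$X,X^\dagger,c,b,c^\dagger$ fixed. Then
$\lambda\,\delta P=-X'\delta\beta-P\,\delta\lambda$, so the first line of
\eqref{e:L} varies by
\[
\tfrac12(X'^2-P^2)\,\delta\lambda-\lambda J\cdot\delta P
=J\cdot X'\,\delta\beta+\tfrac12\big(X'^2+J^2-(J-P)^2\big)\delta\lambda .
\]
Here $(J-P)^2=0$ because $(\zeta^n)^2=0$. By \eqref{e:T}, the variation is
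$\sum_\pm T\,\delta\mu$. The second line varies by
$\sum_\pm\big(bc'+(bc)'\big)\delta\mu$, up to a $\partial_t$-derivative. This
determines $Qb=-\mathsf E_\mu$. Since also $\sigma^nP=\sigma^nJ$, we have
\begin{equation}\label{e:Q}
QX=\sigma^tX'+\sigma^nJ,\qquad Qc=cc',\qquad Qb=-T-bc'-(bc)' .
\end{equation}

Next, varying \eqref{e:chiral} and integrating by parts on the closed
manifold $\partial M$ gives
\begin{align*}
\delta S^\partial=\bint\Big(&K\cdot\delta X-\delta J\cdot(\sigma^tX'+\sigma^nJ)\\
&+\sum_\pm\big(-(T+bc'+(bc)')\,\delta c+\delta b\,cc'\big)\Big)
\end{align*}
for some local expression $K$, which we do not need. As $\Omega^\partial$ is
in Darboux form, these coefficients define a unique vector field $Q^\partial$
with $\iota_{Q^\partial}\Omega^\partial=\delta S^\partial$. On the other hand,
\[
\iota_Q\pi^*\Omega^\partial=\bint\Big(QJ\cdot\delta X-\delta J\cdot QX
+\sum_\pm\big(Qb\,\delta c+\delta b\,Qc\big)\Big).
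\]
By \eqref{e:Q}, the difference of the two is the one-form
\[
\rho:=\iota_Q\pi^*\Omega^\partial-\pi^*\delta S^\partial
=\bint(QJ-K)\cdot\delta X
\]
on $\cF_P$, which has ghost number $1$.

This form is closed. Indeed, applying $\delta$ to \eqref{e:compat} gives
$\pi^*\Omega^\partial=L_Q\Omega$, so
$\delta\rho=L_Q\pi^*\Omega^\partial=L_Q^2\Omega=0$. Now let $E$ be the Euler
vector field of $\cF_P$, whose Lie derivative multiplies a form by its ghost
number. Since $X$ has ghost number $0$, we have $\iota_E\delta X=0$, and so
$\iota_E\rho=0$. Therefore
\[
\rho=L_E\rho=\iota_E\delta\rho+\delta\iota_E\rho=0 .
\]

Thus $QJ=K$. So $Q$ and $Q^\partial$ agree on $X$, $J$, $c_\pm$ and $b_\pm$,
which means that $Q\,\pi^*=\pi^*Q^\partial$. Finally,
$\pi^*(Q^\partial)^2=Q^2\pi^*=0$, and $\pi^*$ is injective, so
$(Q^\partial)^2=0$. Together with \eqref{e:compat}, this verifies every
condition of Definition \ref{def:ext}.
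\end{proof}

\begin{remark}
The proof also describes the reduced phase space. With ghosts and antifields
set to zero, Part 1 gives the phase space $T^*C^\infty(\partial M,N)$, and
Part 2 shows that the field equations of the metric are the constraints
$T_\pm=0$. The identity $(Q^\partial)^2b=0$, evaluated at $b=0$, reads
$Q^\partial T_\pm=c_\pm T_\pm'+2c_\pm'T_\pm$. Hence the constraints are first
class, and they generate two commuting copies of $\mathfrak X(\partial M)$ for
every target metric.
\end{remark}

\section{Nambu--Goto Theory --- BV-BFV Analysis}

In Polyakov theory the momenta of the ghosts are the free variables $b_\pm$,
supplied by the antifield of the metric. Without a metric these momenta are
multiples of $\zeta^n$. This is the obstruction found in \cite{MS}, and one
of the kernel equations written there is enough to detect it.

\begin{theorem}\label{thm:NG}
For BV Nambu--Goto theory the kernel of $\delta\check\alpha$ is not a
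subbundle, and the theory is not $1$-extendable.
\end{theorem}

\begin{proof}
Put $p=\partial\cL^{\mathrm{cl}}/\partial\dot X$. By \eqref{e:rules},
\[
\check\alpha=-\bint\Big((p+X^\dagger\zeta^n)\cdot\delta X
+\zeta^\dagger_i\zeta^n\,\delta\zeta^i\Big).
\]
Let $U$, $V$ and $W$ be the constant vector fields that translate $\zeta^t$,
$\zeta^\dagger_t$ and $\zeta^n$, respectively, by a cutoff function equal to
$1$ near $\partial M$. Let $z$ be a point at which all ghosts and antifields
vanish. Each term of $\delta\check\alpha$ that contains $\delta\zeta^t$ has a
factor $\zeta^n$ or $\zeta^\dagger_t$, so $U_z$ lies in the kernel at $z$.

If the kernel were a subbundle, $U_z$ would extend to a vector field
$\widetilde U$ in the kernel near $z$. Since
$\iota_V\delta\check\alpha=-\bint\zeta^n\delta\zeta^t$, this would give
\[
\bint\zeta^n\,\widetilde U(\zeta^t)=0 .
\]
Apply $W$ and evaluate at $z$, where $\zeta^n=0$ and
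$\widetilde U(\zeta^t)=1$ on $\partial M$. The result is $\bint dx^t=0$,
which is false.

This argument applies on $\check\cF_{NG}$ and on $\cF_{NG}$ alike. A
$1$-extension would give $\delta\check\alpha=\pi^*\Omega^\partial$ on
$\cF_{NG}$, with kernel the subbundle $\ker d\pi$. Hence none exists.
\end{proof}

\section{Conclusions}

The non-null condition is exactly what allows a conformal class to be
described by two finite slopes near the boundary. The antifields of the
slopes are then, up to sign, the momenta of the boundary ghosts, and the BFV
phase space can be read from the Lagrangian \eqref{e:L}. Nambu--Goto theory
has no such antifields, and this accounts for the different behaviour of the
two models.

The degree count of Part 2 is not specific to strings. Whenever a boundary
one-form has been put in Darboux form, a candidate for the boundary action
needs to be checked only against the differentials of the fields of nonzero
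ghost number.

\appendix

\section{The projection in the original fields}\label{A:chart}

Vary $\beta$ and $\lambda$ in \eqref{e:lapse} and \eqref{e:variables}, keeping
$\sigma^n$ and $\sigma^t$ fixed. Using $\hh^{nn}=-1/\lambda$,
$\hh^{nt}=\beta/\lambda$ and $\hh^{\dagger ij}\hh_{ij}=0$, we find
\begin{align*}
\hh^{\dagger ij}\delta\hh_{ij}
&=2\hh^{\dagger ni}\hh_{it}\,\delta\beta-2\hh^{\dagger nn}\,\delta\lambda,\\
\zeta^\dagger_i\delta\zeta^i
&=-\zeta^\dagger_t\zeta^n\,\delta\beta
+\hh^{ni}\zeta^\dagger_i\zeta^n\,\delta\lambda .
\end{align*}
By \eqref{e:lift}, the first line minus the second equals
$-\sigma^\dagger_t\delta\beta-\sigma^\dagger_n\delta\lambda$. Hence $\pi$ is
given by the boundary values of $X$ and of
\begin{gather*}
J=-\hh^{ni}\partial_iX-X^\dagger\zeta^n,\qquad
\sigma^n=\zeta^n/\hh_{tt},\qquad \sigma^t=\hh_{ti}\zeta^i/\hh_{tt},\\
\sigma^\dagger_n=2\hh^{\dagger nn}+\hh^{ni}\zeta^\dagger_i\zeta^n,\qquad
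\sigma^\dagger_t=-2\hh^{\dagger ni}\hh_{it}-\zeta^\dagger_t\zeta^n .
\end{gather*}

The classical action of \cite{MS} is twice that of Definition \ref{def:P}. If
the antifields used there are written as $2\phi^\dagger$, the bulk data become
$(2\Omega,2S,Q)$. Theorem \ref{thm:P} therefore applies to them, with an
overall factor $2$ in $\alpha^\partial$ and $S^\partial$ that is suppressed in
\cite{MS}. After this substitution the map above is the projection found
there, up to a common sign of the three momenta. The sign arises because
Definition \ref{def:ext} requires the one-form $\iota_Q\Omega-\delta S$, which
is minus the boundary term of $\delta S$.

\section{The cubic ghost term}\label{A:ghost}

The boundary action printed in \cite{MS} lacks the term
$\sigma^\dagger_t\sigma^n\partial_t\sigma^n$ of \eqref{e:action}. Its term
$\sigma^\dagger_nL_{\sigma^t\partial_t}\sigma^n$ agrees with ours if $\sigma^n$
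is differentiated as a vector field, as the geometric meaning of $c_\pm$
suggests. If $\sigma^n$ is differentiated as a function, then
$\sigma^\dagger_n\sigma^n\partial_t\sigma^t$ is absent as well.

Neither reading defines a BFV theory. In both, the Hamiltonian vector field
$Q_0$ of the printed action satisfies $Q_0X=\sigma^tX'+\sigma^nJ$. On the
locus $\sigma^t=0$ we have $Q_0\sigma^t=Q_0\sigma^n=0$, while $Q_0J$ equals
$(\partial_t\sigma^n)X'$ plus a multiple of $\sigma^n$. Since
$(\sigma^n)^2=0$, on this locus
\[
Q_0^2X=-\sigma^n(\partial_t\sigma^n)\,X'\neq0 .
\]
The missing term adds $\sigma^n\partial_t\sigma^n$ to $Q_0\sigma^t$, which
cancels this expression. It records the fact, also proved in \cite{MS}, that
the bracket of two Hamiltonian constraints is a momentum constraint.

\end{document}
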